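\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\toL}{\longrightarrow_{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim #1:}\ }
\newcommand{\pfclaim}[1]{\smallskip\noindent\textit{Proof of Claim #1.}\ }

\title{A short proof of the weak-feature-impact phase transition\\ in monotone binary regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

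\begin{document}
\maketitle

\begin{abstract}
Kieffer and Rohde determined the limiting distributions of the nonparametric maximum likelihood estimator (NPMLE) in monotone binary regression, at a point and in $L^1$, when the regression function flattens as the sample grows. We give a short proof of both theorems. The central limit theorem for the $L^1$-error is reduced to white noise by two deterministic inequalities for convex minorants, and its centering is computed from the Cameron--Martin formula. As a by-product we obtain the $L^1$-limit in the intermediate regime, which was left open. Two points in the original statements need correction. The pointwise limits change when the first derivative vanishes, and the unspecified H\"older exponent in the $L^1$-theorem must be at least $1/4$. We show that this threshold is sharp.
\end{abstract}

\section{Introduction}

The NPMLE in monotone binary regression has a Chernoff-type limit where the regression function increases, and a different limit, at rate $\sqrt n$, where it is constant. Kieffer and Rohde \cite{KR}, KR for short, connect the two cases through a triangular array. Their two main results describe a phase transition at a point (KR, Theorem~3.2) and in $L^1$ (KR, Theorem~4.3). The purpose of this article is to prove both in a few pages, without using any of their lemmas.

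\subsection{State of the art}

Pointwise limits for monotone estimators go back to Prakasa Rao \cite{Rao} and Brunk \cite{Brunk}. Wright \cite{Wright} treated vanishing derivatives, and Carolan and Dykstra \cite{CD} treated flat densities. General schemes based on rescaled partial sums are due to Anevski and H\"ossjer \cite{AH} and, for triangular arrays, to Mallick, Sarkar and Kuchibhotla \cite{MSK}. The latter work covers the pointwise slow regime below. Our pointwise argument is a compact version of this classical approach.

Asymptotic normality of the $L^1$-error was discovered by Groeneboom \cite{G85} and proved for densities in \cite{GHL}. Durot extended it to regression \cite{D02}, to a general model \cite{D07}, and to random design \cite{D08}. The proof in KR follows this line, and we know of no other proof in their setting. It uses tail bounds for the empirical inverse process, two strong approximations, a random shift of the levels, and repeated applications of a perturbation bound for locations of minima \cite[Proposition~1]{D02}. In \cite{D07}, that bound leads to the requirement that the derivative be H\"older continuous with exponent greater than $3/4$.

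From these papers we keep three ideas: measuring the $L^1$-error in horizontal slices, using the variance as a clock, and Bernstein's blocking. The Cameron--Martin formula was applied to Brownian motion with parabolic drift by Groeneboom \cite{G89}, for a different purpose.

\subsection{The weak-feature-impact scenario}

Let $\Phi_0\colon\bR\to[0,1]$ be nondecreasing and let $\delta_n\searrow0$. We observe $n$ independent copies of a pair $(X,Y)$ with $Y\in\{0,1\}$ and
\[
\bP(Y=1\mid X)=\Phi_n(X),\qquad \Phi_n(x):=\Phi_0(\delta_nx).
\]
As in KR, the law $P_X$ is supported on $[-T,T]$ and has a continuous, strictly positive density $p$ there. If $\Phi_0'(0)>0$, the regime is called slow, intermediate or fast according as $n\delta_n^2$ tends to infinity, to a positive number, or to zero.

\subsection{Overview of the results}

In the intermediate and fast regimes, both theorems follow from Donsker's theorem and continuous mapping. The pointwise slow regime needs one more maximal inequality. The hard case is the $L^1$-error in the slow regime, where we make three simplifications.
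\begin{itemize}
\item The random design is removed at the outset. It perturbs the success probabilities by $O_\bP(\delta_n n^{-1/2})$, and isotonic regression is a contraction in $L^1$.
\item The Gaussian approximation is transferred to the estimator by one inequality. The $L^1$-distance between the slopes of two convex minorants is at most four times their uniform distance times the number of linear pieces of either one.
\item In white noise, the error at each level is a rapidly convergent sum of bounded, locally determined terms. This gives the central limit theorem. The expectation of each term is a smooth function of the drift, which gives the centering.
\end{itemize}
No entropy bound, consistency theorem or perturbation bound for minimizers is needed.

Section~\ref{sec:prelim} contains the preliminaries. Sections~\ref{sec:local} and~\ref{sec:global} state the theorems and explain the two corrections, and Section~\ref{sec:impl} discusses consequences. The proofs occupy Sections~\ref{pf:local}--\ref{pf:slow}. Section~\ref{pf:sharp} gives a counterexample and is not needed for the theorems.

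\section{Notation and preliminaries on the NPMLE}\label{sec:prelim}

Let $F$ be the distribution function of $X$, let $Q=F^{-1}$, which is Lipschitz, and let $F_n$ be the empirical distribution function. The ordered features are $X_{(1)}<\dots<X_{(n)}$, with labels $Y_{(1)},\dots,Y_{(n)}$. We write $\delta=\delta_n$, $\lambda_n=\Phi_n\circ Q$ and $\sigma_0^2=\Phi_0(0)(1-\Phi_0(0))$. The process $Z$ is a standard two-sided Brownian motion. Constants $C$ do not depend on $n$, and $n$ is always taken large.

For a continuous function $g$ on an interval, $g^*$ is its greatest convex minorant and $g^{*,\ell}$ is the left derivative of $g^*$. We use the following elementary facts; see \cite{GJ} for background.
\begin{itemize}
\item We have $\|g_1^*-g_2^*\|_\infty\le\|g_1-g_2\|_\infty$. The function $g^*$ agrees with $g$ at the endpoints of a compact domain, and is affine near every point where $g^*<g$.
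\item The functions $g^*(u)-au$ and $g(u)-au$ have the same minimum. The first attains it exactly on the convex hull of the minimizers of the second. This is the switch relation.
\item If convex functions converge uniformly and $u_n\to u$, where the limit is differentiable at the interior point $u$, then their left derivatives at $u_n$ converge to its derivative at $u$.
\end{itemize}
In particular, for $g\in C[0,1]$ and $a\in\bR$,
\begin{equation}\label{eq:area}
\int_0^1(g^{*,\ell}-a)_+=g(1)-a-\min_u\{g(u)-au\},\qquad
\int_0^1(a-g^{*,\ell})_+=g(0)-\min_u\{g(u)-au\}.
\end{equation}

Let $\Upsilon_n$ be the polygon on $[0,1]$ with $\Upsilon_n(i/n)=n^{-1}\sum_{j\le i}Y_{(j)}$. Put $\gamma_n=\Upsilon_n^{*,\ell}$ on $(0,1]$ and $\gamma_n(0)=0$. The NPMLE, with the conventions of KR, is $\hat\Phi_n=\gamma_n\circ F_n$.

\begin{lemma}\label{lem:det}
Let $g_1,g_2\in C[0,1]$.
\begin{itemize}
\item[(i)] The map $g\mapsto g^{*,\ell}$ is continuous from $C[0,1]$ to $L^1[0,1]$.
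\item[(ii)] If $g_1^*$ has $K$ affine pieces, then $\|g_1^{*,\ell}-g_2^{*,\ell}\|_1\le4K\|g_1-g_2\|_\infty$.
\item[(iii)] If $g_1,g_2$ are polygons with knots $i/n$, then $\|g_1^{*,\ell}-g_2^{*,\ell}\|_1\le\|g_1'-g_2'\|_1$.
\end{itemize}
\end{lemma}

Part (iii) is known, see \cite{YB}. The proof below is the argument of Crandall and Tartar \cite{CT}.

\begin{proof}
(i) Under uniform convergence the slopes converge almost everywhere. So do their norms, since $\|g^{*,\ell}\|_1=g(0)+g(1)-2\min g$ by \eqref{eq:area}. Scheff\'e's lemma applies.

(ii) On each piece, $g_2^*-g_1^*$ is convex and bounded in modulus by $\|g_1-g_2\|_\infty$. Its total variation there is at most four times this bound.

(iii) The slope $g^{*,\ell}$ is a max--min of averages of $g'$, so it is monotone in $g'$. With $g_3'=\max(g_1',g_2')$,
\[
\int(g_1^{*,\ell}-g_2^{*,\ell})_+\le\int(g_3^{*,\ell}-g_2^{*,\ell})=\int(g_3'-g_2')=\int(g_1'-g_2')_+ .
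\]
Exchange the indices and add.
\end{proof}

\begin{lemma}\label{lem:design}
If $\Phi_0$ is continuous at zero, then $\int_{-T}^T|\hat\Phi_n-\gamma_n\circ F|\,dx=o_\bP(n^{-1/2})$.
\end{lemma}

\begin{proof}
Write $\gamma_n(u)=\sum_id_i\one\{u>(i-1)/n\}$, where $d_i\ge0$ and $\sum_i d_i\le1$. Then $\hat\Phi_n(x)=\sum_id_i\one\{x\ge X_{(i)}\}$, so the integral is at most
\[
\sum_id_i\big|X_{(i)}-Q(\tfrac{i-1}n)\big|\le\frac Cn+\frac C{\sqrt n}\sum_id_i|E_n(i/n)|.
\]
Here $E_n(u)=\sqrt n\,(F(X_{(\lceil nu\rceil)})-u)$ is the uniform quantile process, which converges weakly to a Brownian bridge. The terms with $i/n\notin[\epsilon,1-\epsilon]$ sum to at most $\sup_{u\notin[\epsilon,1-\epsilon]}|E_n(u)|$. This tends to zero in probability as $n\to\infty$ and then $\epsilon\to0$.

The other terms sum to at most $\|E_n\|_\infty(\gamma_n(1-\epsilon/2)-\gamma_n(\epsilon/2))$. By Kolmogorov's inequality, $\Upsilon_n(u)\to\Phi_0(0)u$ uniformly in probability. Hence both slopes tend to $\Phi_0(0)$, and this bound is $o_\bP(1)$.
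\end{proof}

\section{The local case}\label{sec:local}

Fix $x_0\in(-T,T)$. Suppose that $\Phi_0$ is $\beta$ times continuously differentiable near zero, and that $\Phi_0^{(\beta)}(0)$ is its first non-vanishing derivative there. Put $\kappa=\Phi_0^{(\beta)}(0)/\beta!$. Monotonicity forces $\beta$ to be odd, $\kappa>0$ and $\sigma_0>0$. Define
\begin{gather*}
f_\beta(s)=\sigma_0Z(s)+\frac{\kappa\,s^{\beta+1}}{(\beta+1)p(x_0)^\beta},\qquad
\tilde f_\beta(s)=\sigma_0Z(s)+\frac{\beta\kappa x_0^{\beta-1}s^2}{2p(x_0)},\qquad s\in\bR,\\
g_{\beta,c}(s)=\sigma_0Z(s)+\sqrt c\,\kappa\,\bE\big[(X^\beta-x_0^\beta)\one\{X\le Q(s)\}\big],\qquad s\in[0,1].
\end{gather*}

\begin{theorem}\label{thm:local}
Under these assumptions the following statements hold.
\begin{itemize}
\item[(i)] (Slow regime) Let $n\delta_n^{2\beta}\to\infty$. If $\beta=1$ or $x_0=0$, then
\[
(n/\delta_n)^{\beta/(2\beta+1)}\big(\hat\Phi_n(x_0)-\Phi_n(x_0)\big)\toL f_\beta^{*,\ell}(0).
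\]
Otherwise, $(n/\delta_n^\beta)^{1/3}\big(\hat\Phi_n(x_0)-\Phi_n(x_0)\big)\toL\tilde f_\beta^{*,\ell}(0)$.
\item[(ii)] (Intermediate and fast regimes) If $n\delta_n^{2\beta}\to c\in[0,\infty)$, then
\[
\sqrt n\big(\hat\Phi_n(x_0)-\Phi_n(x_0)\big)\toL g_{\beta,c}^{*,\ell}(F(x_0)).
\]
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem~3.2 of KR when $\beta=1$, when $c=0$, and in the slow regime at $x_0=0$. In the remaining cases it corrects that theorem. KR expand $\Phi_n$ at $x_0$ as if its derivatives of order below $\beta$ vanished there, but they are only assumed to vanish at $0$.

For $\beta>1$ and $x_0\ne0$, the slow-regime rate stated in KR exceeds the one above by the factor $(n\delta_n^{2\beta})^{(\beta-1)/(6\beta+3)}\to\infty$. Since $\tilde f_\beta^{*,\ell}(0)$ has a scaled Chernoff law, their normalized error is not tight. In the intermediate regime, their $(X-x_0)^\beta$ has to be replaced by $(X^\beta-x_0^\beta)/\beta!$.
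\end{remark}

\section{A global case}\label{sec:global}

\subsection{Distributional transition of the $L^1$-error}

Let $\zeta(a)=\argmin_{s\in\bR}\{Z(s)+(s-a)^2\}$, and set
\begin{gather*}
\mu_n=\bE|\zeta(0)|\int_{-T}^T\Big(\frac{4\Phi_n(x)(1-\Phi_n(x))\Phi_0'(\delta_nx)}{p(x)}\Big)^{1/3}dx,\\
\cC=\int_0^\infty\Cov\big(|\zeta(0)|,|\zeta(a)-a|\big)\,da,\qquad
\sigma^2=8\,\cC\int_{-T}^T\frac{\sigma_0^2}{p(x)}\,dx.
\end{gather*}

\begin{theorem}\label{thm:global}
Let $\Phi_0$ be continuously differentiable near zero, with $\Phi_0'(0)>0$.
\begin{itemize}
\item[(i)] (Slow regime) Let $p$ be continuously differentiable on $[-T,T]$ and let $n\delta_n^2\to\infty$. There are constants $M_n$ such that
\begin{equation}\label{eq:clt}
(n\delta_n^2)^{1/6}\Big(\Big(\frac n{\delta_n}\Big)^{1/3}\int_{-T}^T|\hat\Phi_n-\Phi_n|\,dx-M_n\Big)\toL\mathcal N(0,\sigma^2).
\end{equation}
If $\Phi_0'$ is H\"older continuous near zero with exponent $\alpha\in(0,1]$, then
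\begin{equation}\label{eq:centre}
M_n=\mu_n+O\big((\delta_n/n)^{2\alpha/3}+(n\delta_n^2)^{-1/3}\big).
\end{equation}
Thus \eqref{eq:clt} holds with $\mu_n$ in place of $M_n$ whenever $n^{1-4\alpha}\delta_n^{2+4\alpha}\to0$, which is automatic for $\alpha\ge1/4$.
\item[(ii)] (Fast regime) If $n\delta_n^2\to0$, then
\[
\sqrt n\int_{-T}^T|\hat\Phi_n-\Phi_n|\,dP_X\toL\max_{x\in[-T,T]}A(x),
\]
where $A$ is a continuous centered Gaussian process with $A(-T)=-A(T)$ and $\Cov(A(x),A(y))=\sigma_0^2(1-2|F(x)-F(y)|)$.
\item[(iii)] (Intermediate regime) If $n\delta_n^2\to c\in(0,\infty)$, then, with $g_{1,c}$ taken at $x_0=0$,
\[
\sqrt n\int_{-T}^T|\hat\Phi_n-\Phi_n|\,dP_X\toL\int_0^1\big|g_{1,c}^{*,\ell}(u)-\sqrt c\,\Phi_0'(0)Q(u)\big|\,du.
\]
\end{itemize}
\end{theorem}

Parts (i) and (ii) are Theorem~4.3 of KR, and part (iii) is listed there as an open problem. KR state (i) with the centering $\mu_n$ and do not specify the H\"older exponent. Their proof uses a cubic Taylor remainder, which corresponds to $\alpha=1$. The next result shows that Theorem~\ref{thm:global} covers every exponent for which their statement is true.

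\begin{proposition}\label{prop:sharp}
For each $\alpha\in(0,1/4)$ there is a model satisfying the assumptions of Theorem~\ref{thm:global}\,(i), with $\Phi_0'$ H\"older continuous of exponent $\alpha$ near zero, in which \eqref{eq:clt} fails when $M_n$ is replaced by $\mu_n$.
\end{proposition}

\subsection{Auxiliary results}

Besides textbook facts on weak convergence and Brownian motion, the proofs use three published results.
\begin{itemize}
\item[(S)] (Sakhanenko \cite{Sak}) Let $q>2$. Independent centered variables $\eta_1,\dots,\eta_n$ can be coupled with independent centered Gaussian variables $\eta_i'$ of the same variances so that $\bE\max_k|\sum_{i\le k}(\eta_i-\eta_i')|^q\le C_q\sum_i\bE|\eta_i|^q$, where $C_q$ depends only on $q$.
\item[(SA)] (Sparre Andersen \cite{SA}; see \cite[Theorem~1]{APRU}) Consider a random walk with $l$ i.i.d.\ continuously distributed steps. The number $K$ of affine pieces of its convex minorant has the law of the number of cycles of a uniform permutation of $l$ elements. In particular, $\bE\,2^K=\prod_{j\le l}(1+1/j)=l+1$.
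\item[(U)] (Kim and Pollard \cite[Lemma~2.6]{KP}) Almost surely, Brownian motion plus a continuous deterministic drift does not attain its minimum over an interval at two distinct points.
\end{itemize}

\section{Further implications and open problems}\label{sec:impl}

The limit in Theorem~\ref{thm:global}\,(ii) will be identified as $\sigma_0(Z(1)-2\min_{[0,1]}Z)$. By Pitman's theorem \cite{Pit}, this is distributed as $\sigma_0$ times the length of a standard normal vector in $\bR^3$. The critical values of the test for a flat regression function proposed by KR are therefore quantiles of a scaled $\chi_3$-distribution.

Our treatment of the design uses $\delta_n\to0$, so it does not reprove the result of \cite{D08} for a fixed regression function. It would be interesting to know whether the method extends to that case, and to the $L^r$-error for $r>1$.

\section{Proof of Theorem~\ref{thm:local}}\label{pf:local}

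Each limit process $\omega$ in the theorem is $\sigma_0Z$ plus a continuously differentiable drift. At a fixed interior point $s_0$ we have $\liminf_{s\downarrow s_0}(\omega(s)-\omega(s_0))/(s-s_0)=-\infty$ almost surely, so $\omega$ has no supporting line there. Hence $\omega^*(s_0)<\omega(s_0)$, and
\begin{equation}\label{eq:diff}
\omega^*\text{ is almost surely differentiable at }s_0.
\end{equation}
Given the features, the variables $Y_{(i)}-\Phi_n(X_{(i)})$ are independent, centered and bounded by one. Their variances tend to $\sigma_0^2$, uniformly in $i$ and in the features. Donsker's theorem for triangular arrays thus applies to their partial sums conditionally, and hence unconditionally.

\medskip\noindent\textit{Part (ii).}
Put $\Gamma_n(s)=\sqrt n(\Upsilon_n(s)-\Phi_n(x_0)s)$. Its slope on $((i-1)/n,i/n]$ is
\[
\sqrt n\big(Y_{(i)}-\Phi_n(X_{(i)})\big)+\sqrt n\big(\Phi_n(X_{(i)})-\Phi_n(x_0)\big).
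\]
Taylor's formula at zero gives $\sqrt n(\Phi_n(x)-\Phi_n(x_0))\to\sqrt c\,\kappa(x^\beta-x_0^\beta)$ uniformly on $[-T,T]$. Also $\max_i|X_{(i)}-Q(i/n)|\to0$ in probability. Therefore
\begin{equation}\label{eq:donsker}
\Gamma_n\toL g_{\beta,c}\quad\text{in }C[0,1].
\end{equation}
The normalized error equals $\Gamma_n^{*,\ell}(F_n(x_0))$ whenever $F_n(x_0)>0$, and $F_n(x_0)\to F(x_0)$. By \eqref{eq:diff}, the map $(g,u)\mapsto g^{*,\ell}(u)$ is almost surely continuous at $(g_{\beta,c},F(x_0))$. The continuous mapping theorem gives (ii).

\medskip\noindent\textit{Part (i).}
If $\beta=1$ or $x_0=0$, let $m=(n/\delta)^{2\beta/(2\beta+1)}$, $\psi(y)=\kappa y^\beta$ and $\omega=f_\beta$. Otherwise let $m=(n/\delta^\beta)^{2/3}$, $\psi(y)=\beta\kappa x_0^{\beta-1}y$ and $\omega=\tilde f_\beta$. In both cases $m\to\infty$ and $m/n\to0$. Since $\Phi_0'(z)=\beta\kappa z^{\beta-1}(1+o(1))$ as $z\to0$,
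\[
\sqrt m\big(\Phi_n(x_0+ym/n)-\Phi_n(x_0)\big)\to\psi(y)\quad\text{locally uniformly in }y.
\]
Let $k=nF_n(x_0)$. Now let $\Gamma_n$ be the polygon on $[-k/m,(n-k)/m]$ that vanishes at $0$ and has slope $\sqrt m(Y_{(k+i)}-\Phi_n(x_0))$ on $((i-1)/m,i/m]$. For $k\ge1$ the normalized error is $\Gamma_n^{*,\ell}(0)$. Write $\Gamma_n=N_n+D_n$, where $D_n$ is its conditional mean given the features.

By Chebyshev's inequality, $\frac nm(F_n(x_0+ym/n)-F_n(x_0))\to p(x_0)y$ in probability for each $y$. Inverting these monotone functions gives $\frac nm(X_{(k+\lceil sm\rceil)}-x_0)\to s/p(x_0)$, locally uniformly in probability. In the same sense, $D_n(s)\to D(s):=\int_0^s\psi(u/p(x_0))\,du$. Thus $\Gamma_n\toL\sigma_0Z+D=\omega$ on compact intervals.

Kolmogorov's inequality on the ranges $2^j\le|s|\le2^{j+1}$ gives $\bP(\sup_{|s|\ge1}|N_n(s)/s|>x)\le C/x^2$. Since $D_n$ is convex, $D_n(s)/|s|\ge\min\{D_n(R),D_n(-R)\}/R$ for $|s|\ge R$. The right side tends to infinity in probability as $n\to\infty$ and then $R\to\infty$. For fixed $v$, with probability tending to one in this double limit, we therefore have $\Gamma_n(s)>vs$ for all $|s|\ge R$. The same holds for $\omega$. Consequently
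\[
\Delta_v(\Gamma_n)\toL\Delta_v(\omega),\qquad\text{where }\ \Delta_v(g):=\min_{s\ge0}\{g(s)-vs\}-\min_{s\le0}\{g(s)-vs\}.
\]
By the switch relation, $\Delta_v(g)>0$ implies $g^{*,\ell}(0)>v$, and $\Delta_v(g)<0$ implies $g^{*,\ell}(0)<v$. If $\Delta_v(\omega)=0$, then $v$ is a subgradient of $\omega^*$ at $0$, so $v=\omega^{*,\ell}(0)$ by \eqref{eq:diff}. This event has probability zero when $v$ is not an atom of $\omega^{*,\ell}(0)$. For such $v$ we conclude that $\bP(\Gamma_n^{*,\ell}(0)\le v)\to\bP(\omega^{*,\ell}(0)\le v)$. \qed

\section{Proof of Theorem~\ref{thm:global} (ii) and (iii)}\label{pf:fast}

Let $n\delta^2\to c\in[0,\infty)$, and take $\Gamma_n$ from \eqref{eq:donsker} with $\beta=1$ and $x_0=0$. By Lemma~\ref{lem:design},
\[
\sqrt n\int|\hat\Phi_n-\Phi_n|\,dP_X=\big\|\Gamma_n^{*,\ell}-\sqrt n(\lambda_n-\Phi_0(0))\big\|_1+o_\bP(1).
\]
Here $\sqrt n(\lambda_n-\Phi_0(0))\to\sqrt c\,\Phi_0'(0)Q$ uniformly. By \eqref{eq:donsker} and Lemma~\ref{lem:det}\,(i), the limit in (iii) holds for every $c\ge0$. For $c=0$, formula \eqref{eq:area} turns it into
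\[
\sigma_0\big(Z(1)-2\min_{[0,1]}Z\big)=\max_xA(x),\qquad A(x):=\sigma_0\big(Z(1)-2Z(F(x))\big).
\]
This process has the properties stated in (ii). \qed

\smallskip
The identity between the $L^1$-norm and a maximum is also the key step of KR in the fast regime. Its analogue for a uniform density appears in \cite{G85}.

\section{Proof of Theorem~\ref{thm:global} (i)}\label{pf:slow}

Put $h=(n\delta^2)^{-1/3}$, so that $h\to0$, $\delta h=(\delta/n)^{1/3}$ and $\delta h^2=(h/n)^{1/2}$. On $[-T,T]$, the functions $\Phi_n'/\delta$ and $\Phi_n(1-\Phi_n)$ are bounded away from zero and infinity. For a Brownian motion $W$, let
\[
\Psi_n(u)=\int_0^u\lambda_n+n^{-1/2}\,W\Big(\int_0^u\lambda_n(1-\lambda_n)\Big),\qquad u\in[0,1].
\]
The proof consists of four claims.

\claim{I} The data and $W$ can be coupled so that $\|\gamma_n-\Psi_n^{*,\ell}\|_1=o_\bP(n^{-1/2})$.

\pfclaim{I} Realize the ordered labels as $Y_{(i)}=\one\{U_i\le\Phi_n(X_{(i)})\}$, where the $U_i$ are i.i.d.\ uniform and independent of the features. Let $q_i=\lambda_n(i/n)$ and $\bar Y_i=\one\{U_i\le q_i\}$. Let $\bar\Upsilon_n$ be the polygon built from the $\bar Y_i$ as $\Upsilon_n$ is built from the $Y_{(i)}$. We have $\bE|Y_{(i)}-\bar Y_i|\le C\delta\,\bE|F(X_{(i)})-i/n|\le C\delta n^{-1/2}$. By Lemma~\ref{lem:det}\,(iii),
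\[
\bE\|\gamma_n-\bar\Upsilon_n^{*,\ell}\|_1\le C\delta n^{-1/2}=o(n^{-1/2}).
\]

Apply (S) with $q=8$ to the variables $\bar Y_i-q_i$, and embed the Gaussian partial sums in the Brownian motion $\sqrt n\,W(\cdot/n)$. Replacing $\sum_{i\le nu}q_i$ and $\sum_{i\le nu}q_i(1-q_i)$ by $n$ times the corresponding integrals changes them by $O(1)$. Brownian increments over bounded time spans within $[0,n]$ are uniformly $O_\bP(\sqrt{\log n})$. Hence $\|\bar\Upsilon_n-\Psi_n\|_\infty=O_\bP(n^{-7/8})$.

Let $K$ be the number of affine pieces of $\bar\Upsilon_n^*$. Since $1/3-7/8<-1/2$, Lemma~\ref{lem:det}\,(ii) proves the claim once we show that
\begin{equation}\label{eq:pieces}
\bE K\le Cn^{1/3}\log n.
\end{equation}
Sharper bounds of this kind are known for Gaussian errors \cite{MW}, but a crude argument suffices here. Cut $\{1,\dots,n\}$ into $O(n^{1/3})$ blocks of consecutive indices, each of length at most $n^{2/3}$. A vertex of $\bar\Upsilon_n^*$ inside a block is also a vertex of the minorant of that block alone. So $K$ is at most the sum of the numbers of pieces of the blockwise minorants.

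Fix a block of length $l$ with $K'$ pieces, and let $\bar q$ be its first success probability. If its labels were i.i.d.\ Bernoulli$(\bar q)$, we would have $\bE\,2^{K'}\le l+1$. Indeed, vertices persist under small perturbations, so we may add small i.i.d.\ Gaussian noise to the steps and use (SA) and Fatou's lemma. The likelihood ratio of the true law of the block to this i.i.d.\ law has, under the latter, the second moment
\[
\prod_i\Big(1+\frac{(q_i-\bar q)^2}{\bar q(1-\bar q)}\Big)\le\exp(Cl^3/n^2)\le C.
\]
By the Cauchy--Schwarz inequality, $\bE\,2^{K'/2}\le C\sqrt{l+1}$ under the true law. Jensen's inequality gives $\bE K'\le C\log n$, and \eqref{eq:pieces} follows.

\medskip\noindent\textsc{Further notation.}
Let $L(x)=\int_{-T}^x\Phi_n(1-\Phi_n)\,dF$, $\tau=L(T)$ and $\chi=L^{-1}$. On $[0,\tau]$, suppressing the dependence on $n$, define
\[
\varphi=\Phi_n\circ\chi,\qquad\nu=\varphi(1-\varphi),\qquad\tilde p=p\circ\chi,\qquad
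\theta=\frac{\varphi'}{\delta\nu}=\frac{\Phi_0'(\delta\chi)}{\nu^2\tilde p},\qquad w=\frac\theta{\tilde p}.
\]
The functions $\nu$, $\tilde p$, $\chi'=1/(\nu\tilde p)$ and $\theta$ are bounded away from zero and infinity, and the first three are Lipschitz, all uniformly in $n$. In the new time scale,
\[
\Psi_n(F(\chi(t)))-aF(\chi(t))=n^{-1/2}W(t)+\int_0^t\frac{\varphi-a}{\nu}.
\]
Take $a=\varphi(t)$. The increment of this process from $t$ to $t+hv$ is $\delta h^2\omega_t(v)$, where
\[
\omega_t(v)=B_t(v)+D_t(v),\qquad B_t(v)=\frac{W(t+hv)-W(t)}{\sqrt h},\qquad t+hv\in[0,\tau].
\]
Here $B_t$ is a two-sided Brownian motion restricted to this range, $D_t(0)=0$, and
\begin{equation}\label{eq:drift}
D_t'(v)=\int_0^v\theta(t+hy)\frac{\nu(t+hy)}{\nu(t+hv)}\,dy=\int_0^v\theta(t+hy)\,dy+O(hv^2).
\end{equation}
Let $V_t$ be the smallest minimizer of $\omega_t$.

Write $P_b(v)=bv^2/2$, where $b$ ranges over a fixed compact subinterval of $(0,\infty)$ containing all values of $\theta$. For a suitable $c_0>0$, all $D_t$ and $P_b$ lie in the convex class $\cD$ of continuous drifts with $D(0)=0$ and $D(v)\ge c_0v^2$. For $|v|\ge x$ we have $v^2\ge(x|v|+x^2)/2$. Brownian motion on $[0,\infty)$ crosses the line $v\mapsto a_1v+a_2$, where $a_1,a_2>0$, with probability $e^{-2a_1a_2}$. Hence, for $D\in\cD$,
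\begin{equation}\label{eq:tail}
\bP\big(Z(v)+D(v)\le0\text{ for some }|v|\ge x\big)\le2e^{-c_0^2x^3/2}.
\end{equation}
In particular, $\bE V_t^2\le C$.

\claim{II} $\displaystyle(n/\delta)^{1/3}\int_{-T}^T|\hat\Phi_n-\Phi_n|\,dx=\int_0^\tau|V_t|\,w(t)\,dt+o_\bP(h^{1/2})$.

\pfclaim{II} We have $(n/\delta)^{1/3}n^{-1/2}=h^{1/2}$. By Lemma~\ref{lem:design} and Claim~I, we may therefore replace $\hat\Phi_n$ by $\Psi_n^{*,\ell}\circ F$. We compute the area between this function and $\Phi_n$ in horizontal slices.

By \eqref{eq:area}, the levels above $\varphi(\tau)$ contribute at most $-C\delta h^2\min\omega_\tau$, and those below $\varphi(0)$ at most $-C\delta h^2\min\omega_0$. Both bounds are $O_\bP(\delta h^2)$, since $D_t\in\cD$.

For all but countably many $t$, the switch relation shows that $\Psi_n^{*,\ell}\circ F$ crosses the level $\varphi(t)$ at $\chi(t+hV_t)$. The function $\Phi_n$ crosses it at $\chi(t)$. The remaining area is thus
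\[
\int_0^\tau|\chi(t+hV_t)-\chi(t)|\,\varphi'(t)\,dt=\delta h\int_0^\tau|V_t|\,w(t)\,dt+O\Big(\delta h^2\int_0^\tau V_t^2\,dt\Big).
\]
Dividing by $\delta h$ proves the claim.

\medskip\noindent\textsc{Further notation.}
For a continuous path $\omega$ on a closed interval containing $0$, let $A_j(\omega)$ be the modulus of its smallest minimizer over $|v|\le j$. Put $\xi_j=A_j-A_{j-1}$ for $j\ge1$, so that
\[
|V_t|=\sum_{j\ge1}\xi_j(\omega_t).
\]
We have $|\xi_j|\le j$, and $\xi_j(\omega)\ne0$ requires $\omega(v)\le\omega(0)$ for some $|v|\ge j-1$. By \eqref{eq:tail},
\begin{equation}\label{eq:xi}
\|\xi_j(Z+D)\|_{L^2(\bP)}\le\varepsilon_j\qquad\text{for all }D\in\cD.
\end{equation}
From here on, $\varepsilon_j$ denotes a sequence that decays faster than every power of $j$. It does not depend on $n$ or $t$, and may change from line to line. Finally, set
\[
M_n=\int_0^\tau\bE|V_t|\,w(t)\,dt,\qquad S_n=h^{-1/2}\Big(\int_0^\tau|V_t|\,w(t)\,dt-M_n\Big).
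\]

\claim{III} $S_n\toL\mathcal N(0,\sigma^2)$.

\pfclaim{III} The variable $\xi_j(\omega_t)$ depends only on the increments of $W$ in $[t-jh,t+jh]$. Hence the integrand in
\[
\Var S_n=\sum_{j,k}\iint w(t)\,w(t+hy)\Cov\big(\xi_j(\omega_t),\xi_k(\omega_{t+hy})\big)\,dy\,dt
\]
is dominated by $\varepsilon_j\varepsilon_k\one\{|y|\le j+k\}$.

As $n\to\infty$ we have $\tau\to\sigma_0^2$. Fix $t\in(0,\sigma_0^2)$, and put $p_t=p(Q(t/\sigma_0^2))$ and $b=\Phi_0'(0)/(\sigma_0^4p_t)$. For each $y$, we have $w(t+hy)\to b/p_t$ and $D_{t+hy}\to P_b$ locally uniformly. The pair $(B_t,B_{t+hy})$ has the law of $(Z,Z(y+\cdot)-Z(y))$, restricted to domains that exhaust $\bR$. By (U) and dominated convergence,
\[
\Var S_n\to\int_0^{\sigma_0^2}\frac{b^2}{p_t^2}\int_\bR\Cov\big(|V^b(0)|,|V^b(y)|\big)\,dy\,dt,\qquad V^b(y):=\argmin_v\{Z(y+v)+P_b(v)\}.
\]
By Brownian scaling, the stationary process $V^b(y)$ has the law of $(2/b)^{2/3}(\zeta(a)-a)$ with $a=(b/2)^{2/3}y$. The inner integral is therefore $8\cC/b^2$, and the limit is $8\cC\int_0^{\sigma_0^2}p_t^{-2}\,dt=\sigma^2$.

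The finite range of dependence also gives, for any Borel set $E\subset[0,\tau]$,
\begin{equation}\label{eq:L2}
\Big\|h^{-1/2}\int_E\big(\xi_j(\omega_t)-\bE\xi_j(\omega_t)\big)w(t)\,dt\Big\|_{L^2(\bP)}\le\varepsilon_j|E|^{1/2}.
\end{equation}
Let $R=\lceil\log(1/h)\rceil$. Divide $[0,\tau]$ into blocks of length $h^{2/3}$ separated by gaps of length $2Rh$, shortening the last interval if necessary. The gaps have total length $O(Rh^{1/3})$. By \eqref{eq:L2}, deleting the gaps and all terms with $j>R$ changes $S_n$ by $o(1)$ in $L^2(\bP)$. What remains is a sum of independent centered variables, one for each block. Each is bounded by $CRh^{1/6}\to0$, and their variances sum to $\sigma^2+o(1)$. Lindeberg's theorem proves the claim.

\medskip
Claims II and III give \eqref{eq:clt}. The last claim is \eqref{eq:centre}.

\claim{IV} If $\Phi_0'$ is $\alpha$-H\"older near zero, then $M_n=\mu_n+O((\delta h)^{2\alpha}+h)$.

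\pfclaim{IV} For a drift $D$ on $[-j,j]$, put $m_j(D)=\bE\xi_j(Z+D)$. For an absolutely continuous $r$ with $r(0)=0$ and $r'\in L^2[-j,j]$, put $I(r)=\int_{-j}^jr'\,dZ$. The Cameron--Martin formula states that
\[
m_j(D+r)=\bE\Big[\xi_j(Z+D)\exp\big(I(r)-\tfrac12\|r'\|_2^2\big)\Big].
\]
Since $\xi_j$ is bounded, we may differentiate under the expectation. The directional derivatives are
\[
\partial_rm_j(D)=\bE[\xi_j(Z+D)I(r)],\qquad
\partial_q\partial_rm_j(D)=\bE\big[\xi_j(Z+D)\big(I(q)I(r)-\langle q',r'\rangle\big)\big].
\]
By \eqref{eq:xi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:deriv}
|\partial_rm_j(D)|\le\varepsilon_j\|r'\|_2,\qquad|\partial_q\partial_rm_j(D)|\le\varepsilon_j\|q'\|_2\|r'\|_2\qquad\text{for }D\in\cD.
\end{equation}

Let $r_y(v)=(v-y)_+$ for $y>0$ and $r_y(v)=(y-v)_+$ for $y<0$. Define $G_j(b,y)=\partial_{r_y}m_j(P_b)$. By \eqref{eq:deriv}, this is bounded by $\varepsilon_j$ and is $\varepsilon_j$-Lipschitz in $b$.

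Let $t\in[jh,\tau-jh]$ and $r=\int_{-j}^j(\theta(t+hy)-b)\,r_y\,dy$. Then $r'(v)=\int_0^v(\theta(t+hy)-b)\,dy$. By \eqref{eq:drift}, this differs from $(D_t-P_b)'(v)$ by $O(hj^2)$ on $[-j,j]$. Taylor's formula along the segment from $P_b$ to $D_t$, which lies in $\cD$, now gives
\begin{equation}\label{eq:expand}
m_j(D_t)-m_j(P_b)=\int_{-j}^jG_j(b,y)\big(\theta(t+hy)-b\big)\,dy+O\big(\varepsilon_j(\eta^2+h)\big),\qquad\eta:=\sup_{|v|\le j}|r'(v)|.
\end{equation}
The integral here equals $\partial_rm_j(P_b)$ and is $O(\varepsilon_j\eta)$.

Take $b=\theta(t)$ and $\rho=(\delta h)^\alpha+h$. For $|y|\le j$ we have $|\theta(t+hy)-\theta(t)|\le Cj\rho$, so the remainder in \eqref{eq:expand} is $O(\varepsilon_j(\rho^2+h))$. The linear term cancels when integrated over $t$. To see this, fix $y$ and let $H$ be a primitive of $b\mapsto bG_j(b,y)$ with $|H|\le\varepsilon_j$. Since $H'$ is $\varepsilon_j$-Lipschitz,
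\[
w(t)\,G_j(\theta(t),y)\big(\theta(t+hy)-\theta(t)\big)=\frac{H(\theta(t+hy))-H(\theta(t))}{\tilde p(t)}+O(\varepsilon_j\rho^2).
\]
The fraction integrates to $O(\varepsilon_jh)$ over $[jh,\tau-jh]$, as one sees by shifting the variable by $hy$ and using that $1/\tilde p$ is Lipschitz.

The points $t$ within $jh$ of an endpoint contribute $O(\varepsilon_jh)$ by \eqref{eq:xi}. We now sum over $j$. Since $\sum_jm_j(P_b)=\bE|V^b(0)|=(2/b)^{2/3}\bE|\zeta(0)|$, we obtain
\[
M_n=\bE|\zeta(0)|\int_0^\tau\frac{(4\theta)^{1/3}}{\tilde p}\,dt+O(\rho^2+h).
\]
The substitution $t=L(x)$ shows that the first term is $\mu_n$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{pf:sharp}

We add to a linear function an oscillation that is too fast for the estimator to detect, but that lowers $\mu_n$.

Let $X$ be uniform on $[-1,1]$, let $\delta_n=1/\log(n+1)$, and fix $\gamma\in(1,1/(4\alpha))$. Choose $n_1<n_2<\cdots$ with $n_1$ large and $\delta_{n_{k+1}}<\delta_{n_k}/2$. With $h$ and $\delta$ evaluated at $n_k$, put $l_k=h^\gamma$ and $a_k=l_k^\alpha\le1/2$. Choose an interval $J_k\subset[\delta/2,\delta]$ of length at least $\delta/4$ with endpoints in $2\pi l_k\mathbb Z$.

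Let $e(z)=a_kl_k(1-\cos(z/l_k))$ on $J_k$, and $e=0$ outside these intervals. The derivative $e'$ vanishes at the endpoints of each $J_k$ and has $\alpha$-H\"older constant at most $2$ on it. Hence $e'$ is $\alpha$-H\"older on $\bR$. Let $\Phi_0(z)$ be $1/2+z+e(z)$, truncated to $[0,1]$.

From now on $n=n_k\to\infty$, $a=a_k$ and $l=l_k$. On $[-\delta,\delta]$ we have $|e'|\le a$ and $|e|\le2al$. In the notation of Section~\ref{pf:slow},
\[
\theta=\bar\theta(1+u),\qquad w=\bar w(1+u),\qquad\text{where }\ u=e'(\delta\chi),\quad\bar\theta=\frac1{\nu^2\tilde p},\quad\bar w=\frac{\bar\theta}{\tilde p}.
\]
The functions $\bar\theta$ and $\bar w$ are uniformly Lipschitz. Let $g$ be any function whose supremum norm and Lipschitz constant are at most one. Integration by parts gives, uniformly over $g$ and over subintervals $J$ of $[0,\tau]$,
\begin{equation}\label{eq:osc}
\Big|\int_Jg\,u\,dt\Big|\le Cal/\delta=o(ah).
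\end{equation}

Apply \eqref{eq:expand} with $b=\bar\theta(t)$. Since $\theta(t+hy)-\bar\theta(t)=(\bar\theta u)(t+hy)+O(hj)$, the bound \eqref{eq:osc} gives $\eta=o(a)+O(hj^2)$. The integral of the linear term against $\bar w\,dt$ is $O(\varepsilon_jh)$, again by \eqref{eq:osc}. Its integral against $\bar wu\,dt$ is at most $\varepsilon_ja\sup_t\eta$. Summing over $j$ as before, and applying \eqref{eq:osc} to the leading term,
\[
M_n=\bar\mu_n+o(a^2)+O(h),\qquad\bar\mu_n:=\bE|\zeta(0)|\int_0^\tau\frac{(4\bar\theta)^{1/3}}{\tilde p}\,dt.
\]

The constant $\mu_n$ is the same integral with the extra factor $(1+u)^{1/3}$. For $|u|\le1/2$ we have $(1+u)^{1/3}\le1+u/3-u^2/C$, and the choice of $J_k$ gives $\int_0^\tau u^2\,dt\ge a^2/C$. By \eqref{eq:osc}, it follows that $\mu_n\le\bar\mu_n-a^2/C+O(h)$.

Finally, $a^2=h^{2\alpha\gamma}$ and $2\alpha\gamma<1/2$. Hence $h^{-1/2}(M_n-\mu_n)\to\infty$ along $(n_k)$. By \eqref{eq:clt}, the statistic centered at $\mu_n$ tends to infinity in probability along this subsequence. \qed

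\end{document}
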